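\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\Lie}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Polynomial Generalized Frobenius Manifolds]{Classification of Polynomial Generalized Frobenius Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension, the semisimple polynomial solutions of the WDVV associativity equations with positive degrees, with no assumption on the unit. Besides the Frobenius manifolds of finite Coxeter groups, the irreducible ones are the generalized Frobenius manifolds of the affine Weyl groups of type $A_\ell$, the monomials in one variable, and one exceptional solution in two variables. These solutions also give normal forms for the multiplication of any semisimple generalized Frobenius manifold at a pole of its unit where the Lyashko--Looijenga map is finite. Such a pole has order $m-1$ and forces the charge to be $2-2/m$, for an integer $m\ge2$.
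\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{JLTZ1,JLTZ2}, Jiang, Liu, Tian and Zhang obtained generalized Frobenius manifolds from affine Weyl groups. These are Frobenius manifolds in the sense of Dubrovin \cite{Du1} whose unit vector field is allowed to be non-flat \cite{LQZ1}. The examples of type $A_\ell$ have polynomial potentials, while those of types $B_\ell$, $C_\ell$, $D_\ell$ in general have poles. When the unit is flat, Dubrovin conjectured and Hertling proved that all semisimple polynomial potentials with positive degrees come from finite Coxeter groups. The present paper solves the same classification problem without the axiom of the flat unit. Let us first fix the setting.

The unit of a polynomial potential may have poles, so we leave it out of the definition. By a \emph{WDVV manifold} of charge $d$ we mean a connected complex manifold $M$ of dimension $\ell$ with a flat holomorphic metric $\eta$, a commutative associative multiplication of vector fields given in local flat coordinates by
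\[
\eta(\p_\al\cdot\p_\beta,\p_\gamma)=\frac{\p^3F}{\p t^\al\p t^\beta\p t^\gamma}
\]
for a holomorphic function $F$, and an Euler vector field $E$ such that
\begin{equation}\label{euler}
[E,X\cdot Y]-[E,X]\cdot Y-X\cdot[E,Y]=X\cdot Y,\qquad \Lie_E\eta=(2-d)\eta .
\end{equation}
We call $M$ \emph{semisimple} if its tangent algebra is isomorphic to $\C^\ell$ at one point, and hence on a dense open set. In that case there is a meromorphic unit $e$, and the complement of its poles is a generalized Frobenius manifold.

A \emph{positive polynomial solution} is a WDVV manifold $H=\C^\ell$ for which $\eta$ is constant, $F$ is a polynomial, and
\[
E=\sum_{\al=1}^\ell d_\al t^\al\frac{\p}{\p t^\al},\qquad 0<d_1\le\dots\le d_\ell .
\]
We discard the terms of $F$ of order at most two, so that $E(F)=(3-d)F$. Two solutions are \emph{equivalent} if a linear isomorphism identifies their multiplications and Euler fields, and identifies their metrics up to a constant factor. The flow of $E$ shows that rescaling $F$ or $\eta$ gives an equivalent solution. Solutions of the same charge have a \emph{direct sum}, with potential $F_1+F_2$, metric $\eta_1\oplus\eta_2$ and Euler field $E_1+E_2$. A solution is \emph{irreducible} if it is not a direct sum of two solutions of positive dimension.

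Two families are known. Let $W$ be an irreducible finite Coxeter group whose basic invariants have degrees $2=n_1\le\dots\le n_\ell=h$. Its orbit space carries a semisimple polynomial Frobenius manifold structure $\mathcal M_W$, defined up to equivalence, with $d=1-2/h$ and $d_\al=n_\al/h$ \cite{Sa,Du1}.

\begin{thm}[{\cite[Theorem 19.3]{He}}]\label{hertling}
Suppose that a germ of a semisimple WDVV manifold has a flat unit, and that $E=\sum w_\al s^\al\,\p/\p s^\al$ with all $w_\al>0$ in flat coordinates centred at the base point. Then it is isomorphic to the germ at the origin of a direct sum of solutions, each equivalent to some $\mathcal M_W$.
\end{thm}

\begin{thm}[{\cite[Sect.\,2]{JLTZ2}}]\label{affine}
For each $\ell\ge1$ there is a semisimple positive polynomial solution $\mathcal M(A_\ell,\omega_\ell)$ with $d=1$ and $d_\al=\al/(\ell+1)$. Its unit is $e=-\mathrm{grad}_\eta\log y^\ell$, where $y^\ell-t^\ell$ is a polynomial in $t^1,\dots,t^{\ell-1}$.
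\end{thm}

Our first result shows that there is very little else.

\begin{thm}[Main Theorem]\label{main}
Every semisimple positive polynomial solution is a direct sum of irreducible ones of the same charge. Up to equivalence, the irreducible ones are exactly the following.
\begin{enumerate}
\item[(I)] The Frobenius manifolds $\mathcal M_W$ of the irreducible finite Coxeter groups, with $d=1-2/h$.
\item[(II)] The manifolds $\mathcal M(A_\ell,\omega_\ell)$ for $\ell\ge1$, with $d=1$.
\item[(III)] The one-dimensional solutions $F=t^{m+2}$ for $m\ge3$, with $d_1=1/m$ and $d=2-2/m$.
\item[(IV)] The two-dimensional solution with $\eta=2\,\dd t^1\dd t^2$, $(d_1,d_2)=(\frac16,\frac12)$, $d=\frac43$ and
\begin{equation}\label{exc}
F=\frac{t^1(t^2)^3}{6}+\frac{(t^1)^4(t^2)^2}{12}+\frac{(t^1)^7t^2}{126}+\frac{(t^1)^{10}}{3240}.
\end{equation}
\end{enumerate}
\end{thm}

Thus in dimension at least three, $\mathcal M(A_\ell,\omega_\ell)$ is the only irreducible solution whose unit is not flat.

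The second result concerns potentials that need not be polynomial. The \emph{Lyashko--Looijenga map} $\Lambda\colon M\to\C^\ell$ sends a point to the coefficients of the characteristic polynomial of multiplication by $E$. It is \emph{finite at $p$} if $p$ is isolated in its fibre.

\begin{thm}\label{local}
Let $M$ be a semisimple WDVV manifold of charge $d$. Let $p$ be a point at which $\Lambda$ is finite and the tangent algebra has no unit. Then
\[
d=2-\frac2m\quad\text{for an integer } m\ge2,
\]
and there is an isomorphism of germs $(M,p)\cong(M_0,0)\times(M_1,p_1)$ that preserves the multiplication and the Euler field. Here $M_0$ is a nonempty direct sum of solutions of types {\rm(II)--(IV)} of charge $d$, and $M_1$ has a holomorphic unit or is a point. The polar divisor of $e$ has normal crossings at $p$, and the pole has order $m-1$ along each branch.
\end{thm}

The isomorphism is not claimed to be an isometry. It is remarked in \cite{BFKPS} that the previously known examples of generalized Frobenius manifolds have charge $1$. By Theorem \ref{local}, this value is forced as soon as the unit has a first order pole at a point where $\Lambda$ is finite.

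The closest earlier work, apart from Theorems \ref{hertling} and \ref{affine}, is that of Bedell, Feigin, Kaminski, Proserpio and Strachan \cite{BFKPS}. They describe the two-dimensional generalized Frobenius manifolds in terms of hypergeometric functions, so \eqref{exc} is a special member of their families. We use a Legendre transformation \cite[Appendix B]{Du1}, \cite{SS}, together with the observation of Liu, Qu and Zhang \cite{LQZ2} that it can turn a generalized Frobenius manifold into a Frobenius manifold. That transformation is local, and by itself gives no control of the Frobenius manifold it produces. The new step is to follow the flow of the unit to infinity and rescale. This yields a point where $E=e$, and at that point Theorem \ref{hertling} applies.

Sect.\,\ref{s2} attaches in this way a Coxeter group $W$ and a polynomial map $\sigma\colon H\to\mathcal M_W$ to each irreducible solution. Sect.\,\ref{s3} derives the Main Theorem from the branching of $\sigma$. Sect.\,\ref{s4} reduces Theorem \ref{local} to the Main Theorem by a scaling limit.

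\section{The Coxeter Group of a Polynomial Solution}\label{s2}

\subsection{The basic identities}
Let $M$ be a semisimple WDVV manifold with Levi-Civita connection $\nabla$. Write $C_X$ for the operator of multiplication by $X$, regard $C$ as an operator-valued $1$-form, and put
\[
\U=C_E,\qquad Q=\nabla E,\qquad \nu=1-\frac d2 .
\]
The operators $C_X$ are self-adjoint and commute, and $\nabla_XC_Y=\nabla_YC_X$ for flat $X,Y$. Since $E$ is a homothety, $Q$ is flat and $Q-\nu$ is skew-adjoint. In particular $\nu$ is the mean of the eigenvalues of $Q$.

An idempotent of a tangent algebra extends uniquely to a local holomorphic idempotent vector field $\pi$, because the differential $2C_\pi-1$ of $X\mapsto X\cdot X-X$ is invertible. The operator $P=C_\pi$ is then a self-adjoint projector. Differentiating $P^2=P$ shows that $\nabla_XP$ maps $\im P$ to $\ker P$ and $\ker P$ to $\im P$.

\begin{lem}\label{basic}
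The following statements hold.
\begin{enumerate}
\item $\nabla_X\U=C_X+[Q,C_X]$.
\item Near a semisimple point the eigenvalues $u_1,\dots,u_\ell$ of $\U$ are local coordinates, the fields $\p/\p u_i$ are the primitive idempotents, and $E=\sum u_i\,\p/\p u_i$.
\item On the dense open set $M^\times=\{\det\U\ne0\}$ the field $e=\U^{-1}E$ is a unit, and $\nabla_e\U=1$.
\item For $\pi$ and $P$ as above, put $\Gamma=\nabla_\pi P$. Then
\begin{equation}\label{gamma}
[P,\nabla_XP]=[C_X,\Gamma].
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For flat $X$, the first condition in \eqref{euler} reads $\nabla_EC_X+C_{QX}=C_X+[Q,C_X]$. By the symmetry of $\nabla C$, the left side equals $\nabla_X\U$. This gives (1).

Near a semisimple point let $\pi_i$ be the primitive idempotents, and write $P_i=C_{\pi_i}$ and $E=\sum u_i\pi_i$, so that $u_i=\tr(P_i\U)$. Both $\tr((\nabla_XP_i)\U)$ and $\tr(P_i[Q,C_X])$ vanish. Hence $X(u_i)=\tr(P_iC_X)$ by (1), that is, $\pi_j(u_i)=\delta_{ij}$. This gives (2) and the density of $M^\times$. On $M^\times$ we have $\U C_e=C_{E\cdot e}=\U$, so $C_e=1$, and (3) follows from (1).

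Finally, differentiating $[C_X,P]=0$ and using the symmetry of $\nabla C$, we get $[C_Y,\nabla_XP]=[C_X,\nabla_YP]$. Taking $Y=\pi$ gives (4).
\end{proof}

\subsection{A point at which the Euler field is the unit}
From now until the end of Sect.\,\ref{s3}, $M=H$ is a semisimple positive polynomial solution. We identify its tangent spaces with $H$, so that $E(t)=Qt$. Define the Hessian operator $B$ by $\eta(BX,Y)=\p_X\p_YF$. Then $\dd B=C$ and $B(0)=0$, and the entry $B^\al_\beta$ is quasi-homogeneous of degree $1+d_\al-d_\beta$. Consequently
\begin{gather}
\U=E(B)=B+[Q,B],\qquad \U(r^Qt)=r\,r^Q\,\U(t)\,r^{-Q},\label{scaleU}\\
C_{\p_\al}(r^Qt)=r^{1-d_\al}\,r^Q\,C_{\p_\al}(t)\,r^{-Q},\qquad r>0.\label{scaleC}
\end{gather}

\begin{lem}\label{width}
We have $d_\ell\le1$. In particular, $\varepsilon:=d_\ell-d_1<1$.
\end{lem}

\begin{proof}
By \eqref{scaleC}, the polynomial $\tr(C_{\p_\ell}^{\,j})$ is quasi-homogeneous of degree $j(1-d_\ell)$. If $d_\ell>1$, it vanishes for all $j\ge1$. Then $\p_\ell$ is nilpotent at every point, which contradicts semisimplicity.
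\end{proof}

\begin{prop}\label{point}
There is a point $p\in H$ with $\U(p)=B(p)=1$.
\end{prop}

\begin{proof}
Take $t_0\in H^\times$, put $\U_0=\U(t_0)$, and let $t(\lm)$ be the integral curve of $e$ with $t(0)=t_0$. By Lemma \ref{basic}(3), for small $\lm$ we have
\begin{equation}\label{ode}
\U(t(\lm))=\U_0+\lm,\qquad (\U_0+\lm)\,\frac{\dd t}{\dd\lm}=Qt .
\end{equation}
The second equation is linear. Hence $t(\lm)$ continues analytically to large positive $\lm$, along any path that avoids the zeros of $\det(\U_0+\lm)$. The first equation persists under this continuation, since $\U$ is a polynomial.

Put $\tau(\lm)=\lm^{-Q}t(\lm)$. Then
\[
\frac{\dd\tau}{\dd\lm}=\lm^{-Q}\bigl((\U_0+\lm)^{-1}-\lm^{-1}\bigr)\lm^{Q}\,Q\tau .
\]
The coefficient matrix is $O(\lm^{\varepsilon-2})$, which is integrable at $+\infty$ by Lemma \ref{width}. By Gronwall's inequality, $\tau(\lm)$ tends to a limit $p\in H$. From \eqref{scaleU} we obtain
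\[
\U(\tau(\lm))=1+\lm^{-1}\lm^{-Q}\,\U_0\,\lm^{Q}=1+O(\lm^{\varepsilon-1}),
\]
so $\U(p)=1$. The operator $1+\ad Q$ is invertible because $\varepsilon<1$, and it fixes the identity matrix. Therefore $B(p)=1$.
\end{proof}

Near $p$ the unit is holomorphic, and we set
\[
\hat E=E-e,\qquad \hat B=B-1 .
\]
Both vanish at $p$, and
\begin{equation}\label{hat}
\hat E(\hat B)=\U-1=\hat B+[Q,\hat B].
\end{equation}
The map $X\mapsto \dd\hat B(X)=C_X$ is injective near $p$, since $C_Xe=X$. So some $\ell$ of the entries $\hat B^\al_\beta$ form a coordinate system centred at $p$. By \eqref{hat}, $\hat E$ is linear and diagonal in these coordinates, with weights $1+d_\al-d_\beta>0$. Let $\phi_r$ be the flow of $\hat E$ at time $\log r$, for $0<r\le1$. It maps a small polydisc into itself and contracts it to $p$ as $r\to0$. Integrating \eqref{hat}, and then differentiating along a tangent vector $X$, we find
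\begin{equation}\label{flow}
\hat B\circ\phi_r=r\,r^Q\hat B\,r^{-Q},\qquad C_{\phi_{r*}X}=r\,r^QC_X\,r^{-Q}.
\end{equation}
It follows that $\phi_{r*}X\cdot\phi_{r*}Y=r\,\phi_{r*}(X\cdot Y)$. Thus $\hat E$ satisfies the first condition in \eqref{euler}.

\begin{lem}\label{localalg}
If the solution is irreducible, then $T_pH$ is a local algebra.
\end{lem}

\begin{proof}
Extend an idempotent of $T_pH$ to an idempotent field $\pi$ on the polydisc, and let $P$ and $\Gamma$ be as in Lemma \ref{basic}. For fixed $t$, the vectors $r\,\phi_{r*}^{-1}\bigl(\pi(\phi_rt)\bigr)$ form a continuous family of idempotents of $T_tH$. This algebra has finitely many idempotents, so the family is constant and $\phi_{r*}\pi=r\pi$. Now \eqref{flow} gives
\begin{equation}\label{Pflow}
P\circ\phi_r=r^QP\,r^{-Q}.
\end{equation}
Differentiating along $\pi$, we obtain
\[
\Gamma(t)=r\,r^{-Q}\,\Gamma(\phi_rt)\,r^{Q}=O(r^{1-\varepsilon}),\qquad r\to0 .
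\]
Hence $\Gamma=0$, and $[P,\nabla_XP]=0$ by \eqref{gamma}. Since $\nabla_XP$ interchanges $\im P$ and $\ker P$, it must vanish.

So $P$ is a constant self-adjoint projector. It commutes with $Q$ by \eqref{Pflow}. It commutes with $C_X(t)$ for $t$ near $p$, and hence for all $t$. Therefore $\p_Y\p_ZF=0$ for $Y\in\im P$ and $Z\in\ker P$, and the solution is the direct sum of its restrictions to these subspaces. Irreducibility gives $P=0$ or $P=1$.
\end{proof}

\subsection{The map to the orbit space}
Recall that the degrees of an irreducible finite Coxeter group satisfy $n_\al+n_{\ell+1-\al}=h+2$, and that the degree $h$ occurs only once \cite{Hu}.

\begin{thm}\label{sigma}
Suppose that the solution is irreducible, and put $b=\p/\p t^\ell$. Then a second copy $N$ of the vector space $H$ carries a Frobenius manifold structure equivalent to some $\mathcal M_W$, with metric $\eta$, unit $b$ and Euler field $(Q+1-d_\ell)s$, which has the following property. If $B_W,C^W,\U_W$ denote its operators, then the polynomial map
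\[
\sigma\colon H\to N,\qquad \sigma(t)=B(t)\,b,
\]
satisfies
\begin{equation}\label{pullback}
B=B_W\circ\sigma,\qquad C=\sigma^*C^W,\qquad \U=\U_W\circ\sigma .
\end{equation}
Moreover, $\dd\sigma=C_b$ is invertible at $p$, and
\begin{equation}\label{degrees}
d_\al=\nu-\frac12+\frac{n_\al-1}{h},\qquad \al=1,\dots,\ell .
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{localalg}, the non-invertible elements of $T_pH$ form a hyperplane. So some coordinate vector $b=\p/\p t^\kappa$ is invertible at $p$. We shall see that $\kappa=\ell$.

The map $\hat s=\hat Bb$ has differential $\dd\hat s(X)=X\cdot b$, so it is a coordinate system centred at $p$. In these coordinates the metric
\[
\hat\eta(X,Y)=\eta(X\cdot b,Y\cdot b)
\]
has the same constant matrix as $\eta$. Since $\dd\hat s(X\cdot Y)=C_X\,\dd\hat s(Y)$, multiplication by $X$ still has the matrix $C_X=\p_X\hat B$. The symmetric tensor $\hat\eta(X\cdot Y,Z)$ is thus the derivative of a symmetric matrix, and so it is the third derivative of a function of $\hat s$. Finally, by \eqref{hat},
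\[
e(\hat s)=b,\qquad \hat E(\hat s)=(Q+1-d_\kappa)\,\hat s .
\]
Hence $\hat\eta$, $\hat E$ and the original multiplication define a semisimple WDVV germ at $p$. Its unit is flat, and its degrees $1+d_\al-d_\kappa$ are positive.

By Theorem \ref{hertling} this germ is a direct sum of Coxeter ones. There is only one summand, because $T_pH$ is local. So the germ extends to a polynomial structure on $N$ equivalent to some $\mathcal M_W$, and the numbers $1+d_\al-d_\kappa$ are the numbers $n_\al/h$. The largest of them is $1$ and occurs once, so $\kappa=\ell$. Formula \eqref{degrees} follows, since the mean of the $d_\al$ is $\nu$ and the mean of the $(n_\al-1)/h$ is $\frac12$.

Near $p$ we have $C=\hat s^{\,*}C^W$ and $\sigma=\hat s+b$. The form $C^W$ is invariant under translation along the flat unit $b$. Therefore $C=\sigma^*C^W$ near $p$, and everywhere because both sides are polynomial. Integrating from the origin gives $B=B_W\circ\sigma$. Applying $1+\ad Q$ gives the last identity in \eqref{pullback}.
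\end{proof}

\section{The Cases $d_\ell=1$ and $d_\ell<1$}\label{s3}

In Sects.\,\ref{s31}--\ref{s33} the solution is irreducible, and $W$, $N$, $b$, $\sigma$ are as in Theorem \ref{sigma}. By \eqref{scaleC}, the Jacobian $\det\dd\sigma=\det C_b$ is a nonzero quasi-homogeneous polynomial of degree $\ell(1-d_\ell)$.

\subsection{The case of a flat unit}\label{s31}

\begin{prop}\label{flat}
If $d_\ell=1$, then the solution is of type {\rm(I)}.
\end{prop}

\begin{proof}
Here $\det C_b$ is a nonzero constant, so the unit $e=C_b^{-1}b$ is a polynomial vector field. By \eqref{scaleC} its components have degrees $d_\al-1\le0$, so they are constant. Thus the unit is flat, and Theorem \ref{hertling} applies.
\end{proof}

\subsection{The branching over the discriminant}
Assume now that $d_\ell<1$, so that $0<\nu<1$. Let $\Delta=\{\det\U_W=0\}\subset N$ be the discriminant, and put $N^\times=N\setminus\Delta$. Then $H^\times=\sigma^{-1}(N^\times)$.

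\begin{lem}\label{cover}
The map $\sigma\colon H^\times\to N^\times$ is a finite unramified covering. Each local inverse $t(s)$ satisfies the linear system
\begin{equation}\label{pfaff}
\dd t=\U_W^{-1}\,C^W\,Q\,t .
\end{equation}
\end{lem}

\begin{proof}
If $\dd\sigma(X)=0$ at a point of $H^\times$, then $C_X=0$ by \eqref{pullback}, and $X=C_Xe=0$. So $\sigma$ is a local isomorphism on $H^\times$, and being polynomial it has finite fibres there. The identity $\U X=C_XE=C_XQt$, together with \eqref{pullback}, gives \eqref{pfaff}.

A partial lift of a smooth path in $N^\times$ thus solves a linear differential equation whose coefficients are continuous along the whole path. It therefore has a limit in $H$ at the end of its interval of definition. This limit lies in $H^\times$, so the lift extends. Hence all smooth paths lift, and $\sigma$ is a covering.
\end{proof}

We have $\U_W(s+\lm b)=\U_W(s)+\lm$. Call the line $s+\C b$ \emph{generic} if $\U_W(s)$ has distinct eigenvalues. Since $\det(\U_W(s)+\lm)$ is monic in $\lm$, each component of $\Delta$ projects onto $N/\C b$. So the generic lines cover a dense open subset of $\Delta$.

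\begin{lem}\label{exponent}
Let $s_0\in\Delta$ lie on a generic line. Each branch of $\sigma^{-1}(s_0+zb)$ near $z=0$ has the form
\begin{equation}\label{puiseux}
t=a(z)+z^\nu a_1(z),
\end{equation}
where $a,a_1$ are holomorphic at $0$, and either $a_1=0$ or $a_1(0)\ne0$.
\end{lem}

\begin{proof}
On this line \eqref{pfaff} becomes $\dd t/\dd z=(\U_W(s_0)+z)^{-1}Qt$. The coefficient has a simple pole at $z=0$ with residue $P_0Q$, where $P_0$ is the spectral projector onto the kernel of $\U_W(s_0)$. This projector is self-adjoint of rank one, and $Q-\nu$ is skew-adjoint, so $\tr(P_0Q)=\nu$. The residue is thus diagonalizable, with a simple eigenvalue $\nu$ and all other eigenvalues $0$. As $\nu$ is not an integer, there is a fundamental solution $G(z)z^{P_0Q}$ with $G$ holomorphic and invertible at $0$. This gives \eqref{puiseux}.
\end{proof}

\begin{prop}\label{finite}
The map $\sigma\colon H\to N$ is finite, and $\nu=1/m$ for an integer $m\ge2$.
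\end{prop}

\begin{proof}
The coefficients of the polynomial $\prod_{t\in\sigma^{-1}(s)}(T-t^\al)$ are rational functions of $s$, holomorphic on $N^\times$. By Lemma \ref{exponent} they stay bounded along each generic line as it crosses $\Delta$. They therefore have no polar divisor, and are polynomials. So each $t^\al$ is integral over $\C[s]$, and $\sigma$ is finite.

The Jacobian of $\sigma$ has positive degree, so it vanishes on some irreducible hypersurface $Z$. By Lemma \ref{cover} and finiteness, $\sigma(Z)$ is a component of $\Delta$. Choose a general point $q\in Z$. Then $\sigma(q)$ lies on a generic line, and near $\sigma(q)$ we have $\Delta=\{u=0\}$ for a simple eigenvalue $u$ of $\U_W$, with $\p_bu=1$. Let $y$ be linear coordinates on $N/\C b$. As $q$ is general, $Z$ is smooth at $q$, it coincides with $\sigma^{-1}(\Delta)$ near $q$, and $y\circ\sigma$ is a coordinate system on it.

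Hence $u\circ\sigma=w^m$ for a local equation $w$ of $Z$, and $(w,y\circ\sigma)$ are coordinates on $H$ at $q$. We have $m\ge2$, since $q$ is a critical point. The $w$-axis is a smooth curve lying over a generic line, with $z=w^m$. By \eqref{puiseux} it is parametrized by
\[
t(w)=a(w^m)+w^{m\nu}a_1(w^m).
\]
This function is holomorphic with $t'(0)\ne0$, while $a(w^m)$ has zero derivative at $0$. So $a_1\ne0$ and $m\nu=1$.
\end{proof}

\subsection{The determination of the pair $(W,m)$}\label{s33}
By \eqref{degrees} we now have
\begin{equation}\label{extreme}
d_1=\frac1m+\frac1h-\frac12>0,\qquad d_\ell=\frac1m+\frac12-\frac1h .
\end{equation}
If $\ell=1$, then $d_1=1/m$ and $F$ is a multiple of $t^{m+2}$. Such a solution is unique up to equivalence for each $m$. We therefore assume $\ell\ge2$, so that $h\ge3$.

\begin{prop}\label{pairs}
The pair $(W,m)$ is either $(A_\ell,2)$ or $(A_2,3)$. In both cases $\sigma$ maps the axis $\C b$ onto a line $L\subset N$ which is determined by $(W,m)$ and meets $\Delta$ only at the origin.
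\end{prop}

\begin{proof}
Since $\sigma$ is finite, it is not constant on $\C b$. Its $\al$-th component is quasi-homogeneous of degree $n_\al/h$. On $\C b$ this component is therefore zero or a multiple of $(t^\ell)^j$ with $jd_\ell=n_\al/h$. Hence
\begin{equation}\label{divide}
n_\al=j\,h\,d_\ell\quad\text{for some $\al$ and some integer } j\ge1 .
\end{equation}

Let $m=2$. Then $hd_\ell=h-1$ and $2(h-1)>h$, so \eqref{divide} says that $h-1$ is a degree of $W$. By duality, $3$ is a degree too. The only irreducible finite Coxeter groups with a basic invariant of degree $3$ are those of type $A_\ell$ \cite[Sect.\,3.7]{Hu}. Thus $W=A_\ell$, and $L$ is the coordinate axis of degree $\ell/(\ell+1)$.

The orbit space of $A_\ell$ is the space of polynomials $x^{\ell+1}+a_2x^{\ell-1}+\dots+a_{\ell+1}$, where $a_i$ has degree $i/(\ell+1)$, and $\Delta$ consists of the polynomials with a multiple root. The line $L$ is the fixed locus of the $\ell$-th roots of unity under the action $a_i\mapsto\zeta^ia_i$. So it consists of the polynomials $x^{\ell+1}+a_\ell x$, which have simple roots when $a_\ell\ne0$.

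Let $m\ge3$. The inequality in \eqref{extreme} leaves five possibilities:
\[
\begin{array}{c|ccccc}
(m,h)&(3,3)&(3,4)&(3,5)&(4,3)&(5,3)\\\hline
hd_\ell&3/2&7/3&19/6&5/4&11/10\\
\text{least positive integer of the form } jhd_\ell&3&7&19&5&11
\end{array}
\]
Since $n_\al\le h$, only the first is compatible with \eqref{divide}. There $h=3$, so $W=A_2$, and the degree in \eqref{divide} is $n_2=3$. Thus $L=\C b$, and $\U_W(cb)=c$ is invertible for $c\ne0$.
\end{proof}

\begin{prop}\label{unique}
Two irreducible solutions with $d_\ell<1$ and with the same pair $(W,m)$ are equivalent.
\end{prop}

\begin{proof}
We mark the objects of the second solution with a prime. The structure $\mathcal M_W$ is unique up to equivalence. After replacing the second solution by an equivalent one, we may therefore assume that both have the same $H$, $\eta$, $b$ and the same Frobenius structure on $N$. By \eqref{extreme} they then have the same $Q$.

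Fix $s_0\in L\setminus\{0\}$. By Proposition \ref{pairs}, $s_0\in N^\times$ and $s_0=\sigma(\tau b)=\sigma'(\tau'b)$ for some $\tau,\tau'\ne0$. The local inverses of $\sigma$ and $\sigma'$ through these two points solve the same linear system \eqref{pfaff}, and their values at $s_0$ differ by the factor $c=\tau'/\tau$. So they differ by this factor identically, that is, $\sigma'(ct)=\sigma(t)$. By \eqref{pullback} we get $B'(ct)=B(t)$, and hence $C'_{cX}(ct)=C_X(t)$. Thus $t\mapsto ct$ is an equivalence.
\end{proof}

\subsection{Examples}
We first check that the exceptional pair occurs.

\begin{ex}\label{exex}
Let $F$ be given by \eqref{exc}, and denote partial derivatives by subscripts. Put $f=t^1t^2+\frac16(t^1)^4$. Then
\[
F_{22}=f,\qquad F_{11}=f^2 .
\]
For $\eta=2\,\dd t^1\dd t^2$ the associativity equations reduce to $F_{111}F_{222}=F_{112}F_{122}$, and both sides equal $2ff_1f_2$. Each monomial of $F$ has degree $\frac53=3-d$. Multiplication by $\p_2$ has the matrix
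\[
C_{\p_2}=\begin{pmatrix}f_1&f_2\\2ff_2&f_1\end{pmatrix},\qquad
\det C_{\p_2}=\Bigl(t^2-\frac13(t^1)^3\Bigr)^2 .
\]
Its eigenvalues $f_1\pm f_2\sqrt{2f}$ are distinct and nonzero at a general point, so the solution is semisimple. It is irreducible, because a one-dimensional summand would have degree $\nu=\frac13$. The unit is
\begin{equation}\label{excunit}
e=\frac{-t^1\p_1+\bigl(t^2+\frac23(t^1)^3\bigr)\p_2}{\bigl(t^2-\frac13(t^1)^3\bigr)^2}.
\end{equation}
\end{ex}

\begin{proof}[Proof of the Main Theorem]
A decomposition into irreducible summands exists by induction on the dimension, and the summands are semisimple. By Lemma \ref{width} and Propositions \ref{flat}, \ref{finite}, \ref{pairs} and \ref{unique}, an irreducible solution is of type (I) or is determined by one of the pairs
\[
(A_\ell,2)\ \text{with }\ell\ge1,\qquad (A_1,m)\ \text{with }m\ge3,\qquad (A_2,3).
\]
The last two are realized by (III) and, according to Example \ref{exex}, by (IV).

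The solution $\mathcal M(A_\ell,\omega_\ell)$ of Theorem \ref{affine} has charge $1$. So each of its irreducible summands has a pair $(A_k,2)$, and degrees $j/(k+1)$ for $j=1,\dots,k$. One summand must contain the degree $1/(\ell+1)$, and for it $k=\ell$. Hence $\mathcal M(A_\ell,\omega_\ell)$ is irreducible and realizes $(A_\ell,2)$.

Finally, $\mathcal M_W$ is irreducible. Indeed, each summand would have a flat unit and hence the degree $1$, which occurs only once.
\end{proof}

\begin{ex}
Among the potentials attached to $(C_2,\omega_1)$ in \cite{JLTZ2} there is the polynomial
\[
-\frac1{48}\bigl((t^1)^4+6(t^1)^2(t^2)^2+(t^2)^4\bigr)=-\frac1{96}\bigl((t^1+t^2)^4+(t^1-t^2)^4\bigr),
\]
with the Euclidean metric. In agreement with the Main Theorem, it is a direct sum of two copies of $\mathcal M(A_1,\omega_1)$.
\end{ex}

\begin{rem}
The system \eqref{pfaff} is a form of Dubrovin's system for the twisted periods of $\mathcal M_W$ \cite{Du2}, and an Okubo system in the sense of \cite{KMS}. In \cite{Du2} such systems are related to Shephard groups, and the pair $(A_2,3)$ corresponds to the group $G_4$. The proof above does not use this relation.
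\end{rem}

\section{The Poles of the Unit Vector Field}\label{s4}

\subsection{The nilpotent factor}
Let $M$ and $p$ be as in Theorem \ref{local}. Choose an idempotent of $T_pM$, possibly zero, whose multiplication operator has the largest possible rank. Extend it to an idempotent field $\pi$, let $P$ and $\Gamma$ be as in Lemma \ref{basic}, and put
\[
T_0=\ker P,\qquad T_1=\im P .
\]
These subbundles are orthogonal ideals with $T_0\cdot T_1=0$, and $\pi$ is a unit for $T_1$. The rank $k$ of $T_0$ is positive, since $T_pM$ has no unit. The fibre of $T_0$ at $p$ contains no nonzero idempotent, so all its elements are nilpotent.

The next lemma is a version without unit of Hertling's decomposition theorem \cite[Theorem 4.2]{He}.

\begin{lem}\label{split}
Near $p$ we have $M=M_0\times M_1$, with the factors tangent to $T_0$ and $T_1$. The multiplication is the product of generically semisimple multiplications on the factors, and $E=E_0+E_1$, where $E_i$ is a vector field on $M_i$.
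\end{lem}

\begin{proof}
Near a semisimple point, $T_0$ and $T_1$ are spanned by complementary subsets of the coordinate fields $\p/\p u_i$. So both are integrable on a dense open set, and hence everywhere. This gives the product decomposition. By Lemma \ref{basic}(2), the multiplication and $E$ split near a semisimple point. By analytic continuation they split on the whole product.
\end{proof}

We identify $M_0$ with the leaf of $T_0$ through $p$.

\begin{lem}\label{weights}
There are coordinates $y^1,\dots,y^k$ on $M_0$, centred at $p$, in which $E_0=\sum w_ay^a\,\p/\p y^a$ with $0<w_a<1$.
\end{lem}

\begin{proof}
Let $c_1,\dots,c_k$ be the coefficients of the characteristic polynomial of multiplication by $E_0$ on $M_0$. They vanish at $p$, and $E_0(c_j)=jc_j$ by Lemma \ref{basic}(2). Since $\Lambda$ is finite at $p$, this point is an isolated common zero of the $c_j$. The common zero set is invariant under the flow of $E_0$, so $E_0(p)=0$.

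The ring $\mathcal O_{M_0,p}$ is a finite extension of $\C\{c_1,\dots,c_k\}$. The flow of $E_0$ at time $2\pi i$ is an automorphism of this extension, so it has finite order. Thus the flow in imaginary time is an action of a circle fixing $p$. Averaging over the circle gives coordinates in which $E_0$ is linear and diagonal, with rational weights $w_a$.

If $w_a\le0$, then all the $c_j$ vanish on the $y^a$-axis, which is impossible. If $w_a\ge1$, then the trace of the $j$-th power of multiplication by $\p/\p y^a$ has degree $j(1-w_a)\le0$. It is therefore constant, and equal to its value $0$ at $p$. Then $\p/\p y^a$ is nilpotent everywhere, which contradicts generic semisimplicity.
\end{proof}

\subsection{The scaling limit of the metric}
Let $\eta_0$ be the restriction of $\eta$ to $M_0$, with Levi-Civita connection $\nabla^0$ and curvature $R^0$. In general $\eta_0$ is neither flat nor homogeneous. Both defects, however, are expressed through the multiplication.

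\begin{lem}\label{leaf}
The tensor $(\nabla^0_XC)_YZ$ on $M_0$ is symmetric in $X,Y,Z$. There are holomorphic vector fields $v,v_1,\dots,v_{\ell-k}$ on $M_0$ such that
\begin{align}
(\Lie_{E_0}\eta_0)(X,Y)&=2\nu\,\eta_0(X,Y)+2\eta_0(v\cdot X,Y),\label{homog}\\
R^0(X,Y)Z&=\sum_j\bigl(\eta_0(v_j\cdot Y,Z)\,v_j\cdot X-\eta_0(v_j\cdot X,Z)\,v_j\cdot Y\bigr).\label{gauss}
\end{align}
\end{lem}

\begin{proof}
We have $\nabla^0=(1-P)\nabla$, and $1-P$ is a homomorphism of algebras. So $(\nabla^0_XC)_YZ=(1-P)(\nabla_XC)_YZ$, which is symmetric.

Let $X$ be a section of $T_0$ and $\xi$ a section of $T_1$. Then $\Gamma\xi$ lies in $T_0$. Applying \eqref{gamma} to $\xi$ and using $X\cdot\xi=0$, we get $(\nabla_XP)\xi=-X\cdot\Gamma\xi$. Differentiating $\xi=P\xi$ then gives
\begin{equation}\label{shape}
(1-P)\nabla_X\xi=-X\cdot\Gamma\xi .
\end{equation}
In other words, the shape operators of $M_0$ in $M$ are multiplication operators. For a local orthonormal frame $\xi_j$ of $T_1$, the Gauss equation in the flat manifold $M$ is \eqref{gauss} with $v_j=\Gamma\xi_j$. Finally, for $X,Y$ in $T_0$,
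\[
(\Lie_{E_0}\eta)(X,Y)=2\nu\,\eta(X,Y)-\eta(\nabla_XE_1,Y)-\eta(X,\nabla_YE_1).
\]
By \eqref{shape} this is \eqref{homog} with $v=\Gamma E_1$.
\end{proof}

\begin{prop}\label{limit}
There is a metric $\bar\eta$ on $M_0$ which, together with the given multiplication and $E_0$, makes $(M_0,p)$ the germ at the origin of a semisimple positive polynomial solution. This solution has charge $d$ and degrees $w_1,\dots,w_k$.
\end{prop}

\begin{proof}
For $0<r\le1$ let $\psi_r(y)=(r^{w_1}y^1,\dots,r^{w_k}y^k)$. Then $\psi_r^*(X\cdot Y)=r\,\psi_r^*X\cdot\psi_r^*Y$. So for every holomorphic vector field $X$ on $M_0$ we have
\begin{equation}\label{small}
\psi_r^*(C_X)=r\,C_{\psi_r^*X}=O(r^\delta),\qquad \delta=1-\max_aw_a>0,
\end{equation}
uniformly on a small polydisc.

Put $\eta_r=r^{-2\nu}\psi_r^*\eta_0$. By \eqref{homog},
\[
r\frac{\dd}{\dd r}\eta_r(X,Y)=2\eta_r\bigl(\psi_r^*(C_v)X,Y\bigr).
\]
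By \eqref{small}, the coefficient of this linear equation is integrable against $\dd r/r$. Hence, as $r\to0$, the metrics $\eta_r$ converge uniformly to a nondegenerate holomorphic metric $\bar\eta$. By construction $\Lie_{E_0}\bar\eta=2\nu\bar\eta$. Taking the trace at $p$ gives $k\nu=\sum w_a>0$.

The curvature of $\eta_r$ is $\psi_r^*R^0$. By \eqref{gauss} and \eqref{small} it is $O(r^{2\nu+2\delta})$, so $\bar\eta$ is flat. Each $\eta_r$ is invariant under the multiplication, and by Lemma \ref{leaf} its Levi-Civita connection makes the derivative of $C$ symmetric. Both properties pass to the limit, so $\bar\eta$ admits a potential.

In flat coordinates of $\bar\eta$ centred at $p$, the homothety $E_0$ is linear. It is diagonalizable with eigenvalues $w_a$, by Lemma \ref{weights}. After its terms of order at most two are removed, the potential is quasi-homogeneous for these positive degrees. It is therefore a polynomial.
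\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Apply the Main Theorem to the solution given by Proposition \ref{limit}. All its degrees are less than $1$, so it has no summand of type (I). Thus $M_0$ is a direct sum of solutions of types (II)--(IV), and $d=2-2/m$ with an integer $m\ge2$. Lemma \ref{split} gives the required product decomposition.

The unit of $M$ is the sum of $\pi$ and the units of these summands. In each summand the unit has a pole of order $m-1$ along one smooth hypersurface through the origin. For type (II) this follows from Theorem \ref{affine}. For type (III) the unit is a multiple of $t^{1-m}\p_t$. For type (IV) it is \eqref{excunit}. In the product these hypersurfaces cross normally.
\end{proof}

\begin{ex}
The generalized Frobenius manifold of the Ablowitz--Ladik hierarchy \cite{BCR} has $\eta=2\,\dd t^1\dd t^2$ and
\[
F=\frac12(t^1)^2t^2+t^1\mathrm e^{t^2}+\frac12(t^1)^2\log t^1,\qquad E=t^1\p_1+\p_2 .
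\]
The eigenvalues of $\U$ are $x_\pm^2$, where $x_\pm=\sqrt{t^1}\pm\mathrm e^{t^2/2}$ are local coordinates. So $\Lambda$ is finite at every point. The unit has a first order pole along $t^1=\mathrm e^{t^2}$. There $M_0=\mathcal M(A_1,\omega_1)$ and $m=2$, in agreement with the charge $d=1$.
\end{ex}

\section{Conclusions}

Removing the flat unit from Hertling's theorem enlarges the list of irreducible polynomial solutions by the type $A_\ell$ family of \cite{JLTZ2}, the monomials $t^{m+2}$ with $m\ge3$, and the single potential \eqref{exc}. The same new solutions describe the multiplication at all poles of the unit where the Lyashko--Looijenga map is finite, and the order of such a pole determines the charge.

The Euler field cannot be omitted from the Main Theorem, since there are semisimple polynomial solutions which are not quasi-homogeneous \cite{FS}. Positivity of the degrees is assumed here, as in Dubrovin's conjecture, and the argument does not show whether it can be dropped. The classification of rational potentials, which include those of types $B_\ell$, $C_\ell$ and $D_\ell$ in \cite{JLTZ2}, is also not addressed. For them the limit taken in Proposition \ref{point} may lie on a pole of the potential.

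\end{document}
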